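\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}

\title{A square-root law for abstract Wegner estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

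\begin{abstract}
Sabri's abstract Wegner bounds are the product of a Weyl constant $K$, the number $N$ of coupling constants, and their modulus of continuity. We show that $KN$ can be replaced by $K\sqrt N$ when independent coupling constants, with arbitrary distributions, multiply positive perturbations and $K$ is counted with a margin. This order is optimal, and none of the conditions can be dropped. Our theorems also cover correlated variables and perturbations of small rank. They follow from a spectral averaging inequality in $N$ variables, which extends the Rogozin--Ball inequality to operators. We give applications to multi-particle models and quantum graphs.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{Background.} A Wegner estimate \cite{W} bounds the mean number of eigenvalues of a random operator $H(\omega)$ in an interval $I$. Sabri \cite[Theorems 2.3, 2.4]{Sab} proved such estimates in an arbitrary separable Hilbert space, for operators depending monotonically on $N$ random variables. They read
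\begin{equation}\label{eq:sabri}
\E\{\tr\chi_I(H(\omega))\}\le 2K\cdot N\cdot s_F(\prob,\eta),
\end{equation}
where $K$ bounds the index of the eigenvalues that can enter $I$, $s_F$ is a modulus of continuity, and $\eta$ is of order $|I|$. For a Schr\"odinger operator in a cube $\Lambda$ one has $KN\approx|\Lambda|^2$, a loss pointed out in \cite{Sab}.

The factor $N$ appears because Stollmann's lemma \cite{St00}, like spectral averaging \cite{CH,CHK,St10}, uses one variable at a time. In a one-dimensional Hilbert space this is known to be wasteful. By the theorems of Rogozin \cite{Rog} and Ball \cite{Ball}, a convex combination of $N$ independent variables with densities at most $M$ has density at most $\sqrt{2N}M$. Kesten's inequality \cite{Kes} gives a similar gain for singular laws. We ask whether the gain survives for noncommuting coefficients and an arbitrary background operator.

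\textbf{Results.} It does. Let $H(\omega)=H_1+\sum_\alpha\omega_\alpha U_\alpha$ with $U_\alpha\ge0$, possibly in the form sense, and put $R=\sum_\alpha\rank U_\alpha\le\infty$. For independent $\omega_\alpha$, Theorem~\ref{thm:forms} replaces \eqref{eq:sabri} by
\begin{equation}\label{eq:main}
\E\{\tr\chi_I(H(\omega))\}\le C\min\Big\{K\sqrt N,\ R,\ \sqrt{KR\log(2K)}\Big\}\cdot s_F(\prob,\eta).
\end{equation}
No regularity of the laws and no locality of the $U_\alpha$ is assumed. In finite dimension $K$ may be the dimension. In general it is counted at a coupling somewhat below the range of the $\omega_\alpha$, which does not change the order of a Weyl bound, and $C$ depends only on the relative size of this margin.

The new terms in \eqref{eq:main} are the first and the third; the second is what averaging in one variable gives. The first is optimal, and the third is optimal up to the logarithm. We can remove the logarithm for commuting matrices, but we have not been able to decide whether it is needed in general.

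Section~\ref{sec:abs} contains the abstract theorems, for arbitrary joint laws. Applications follow in Section~\ref{sec:app} and proofs in Section~\ref{sec:proofs}. The appendix establishes optimality. It also shows that the order $KN$ returns as soon as one drops independence, affine dependence, positivity or the margin.

\textbf{Notations.} Let $(\omega_\alpha)_{\alpha\in\cI}$ be countably many real random variables with joint law $\prob$. Fix a finite set $\cI_F\subseteq\cI$ and put $N=|\cI_F|$. Sums over $\alpha$ run over $\cI_F$ unless stated otherwise. Let $\mu_{\hat\omega_\alpha}$ be the regular conditional law of $\omega_\alpha$ given all other variables, and set
\[
s_\alpha(\varepsilon)=\sup_{E\in\R}\mu_{\hat\omega_\alpha}(E,E+\varepsilon),\qquad
s_F(\prob,\varepsilon)=\max_{\alpha\in\cI_F}\E\{s_\alpha(\varepsilon)\}.
\]
The second quantity is the modulus used in \cite{Sab}.

A partition $\mathcal P$ of $\cI_F$ is \emph{admissible} if, for each block $\cJ\in\mathcal P$, the variables $(\omega_\alpha)_{\alpha\in\cJ}$ are conditionally independent given $(\omega_\beta)_{\beta\notin\cJ}$. Their conditional laws are then the $\mu_{\hat\omega_\alpha}$, almost surely. The partition into singletons is always admissible. Fix an admissible $\mathcal P$. Given $K\ge1$ and $r=(r_\alpha)$ with $0\le r_\alpha\le\infty$, define
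\[
S(\varepsilon)=\sum_{\cJ\in\mathcal P}\E\Big\{\Big(\sum_{\alpha\in\cJ}s_\alpha(\varepsilon)^2\Big)^{1/2}\Big\},\qquad
S_r(\varepsilon)=\sum_{\cJ\in\mathcal P}\E\Big\{\Big(\sum_{\alpha\in\cJ}r_\alpha s_\alpha(\varepsilon)^2\Big)^{1/2}\Big\},
\]
\begin{equation}\label{eq:M}
\cM_{K,r}(\varepsilon)=\min\Big\{K\,S(\varepsilon),\ \sum_\alpha r_\alpha\E\{s_\alpha(\varepsilon)\},\ \sqrt{K\log(2K)}\,S_r(\varepsilon)\Big\}.
\end{equation}
For every $\prob$ we have $S\le Ns_F$. For a product measure one block suffices, so $S\le\sqrt Ns_F$, and \eqref{eq:M} leads to \eqref{eq:main}. For a nearest-neighbour Gibbs measure on $\Z^d$ with $s_\alpha\le s$ almost surely, the even and the odd sites give $S\le\sqrt{2N}s$.

From now on $C$ denotes an absolute constant, and $I$ a bounded interval with $|I|>0$.

\textbf{Remark.} For independent variables with finite Fisher information, the order $K\sqrt N$ follows by integrating by parts in the direction $(1,\dots,1)$. See \cite{Chu} for a related approach through the sample mean. The integration by parts already fails for the uniform law. For general laws, Sperner's theorem gives a gain $N^{-1/2}$ for monotone functions at a fixed scale \cite{AGKW}, and \cite{AY} contains a Littlewood--Offord bound for the top eigenvalue of a sum of positive matrices with random signs. These results do not provide the factor $s_F$ for short intervals. Example 3 of the appendix shows that monotonicity alone cannot give \eqref{eq:main}.

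\section{Abstract Theorems}\label{sec:abs}

\subsection{Spectral averaging in many variables}
Everything below is derived from the following inequality. We write $\E_\sigma$ for the uniform average over $\sigma\in\{\pm1\}^{\cI_F}$.

\begin{thm}\label{thm:av}
Let $H(\omega)=H_1+\sum_\alpha\omega_\alpha U_\alpha$ on a separable Hilbert space $\cH$, with $H_1$ self-adjoint and $U_\alpha\ge0$ bounded. Assume that the $\omega_\alpha$ are independent, with densities bounded by $M_\alpha$. Put $\Gamma=\E\{\chi_I(H(\omega))\}$.
\begin{enumerate}[\rm(1)]
\item If $c_\alpha\ge0$ and $T=\sum_\alpha c_\alpha U_\alpha$, then
\[
\|T^{1/2}\Gamma T^{1/2}\|\le\sqrt{2\pi}\,\Big(\sum_\alpha c_\alpha^2M_\alpha^2\Big)^{1/2}|I|.
\]
\item If $C_\alpha\ge0$ are $k\times k$ matrices and $T=\sum_\alpha U_\alpha\otimes C_\alpha$, then
\[
\|T^{1/2}(\Gamma\otimes1)T^{1/2}\|\le34\,\Big(\E_\sigma\Big\|\sum_\alpha\sigma_\alpha M_\alpha C_\alpha\Big\|^2\Big)^{1/2}|I|.
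\]
\item For independent $\omega_\alpha$ with arbitrary laws, both bounds hold with $M_\alpha|I|$ replaced by $2\pi w\,s_\alpha(|I|/w)$, for any $w>0$ such that $\sum_\alpha U_\alpha\le w$.
\end{enumerate}
\end{thm}

For $\cH=\CC$, part (1) is the Rogozin--Ball inequality, with $\sqrt{2\pi}$ in place of the sharp scalar constant $\sqrt2$. For $N=1$ it is the usual spectral averaging, up to the constant.

The proof uses a positive commutator in the manner of Kato and Putnam \cite{Kato,Put}. This method was brought to spectral averaging by Howland \cite{How}; see also Krishna and Stollmann \cite{KS}. Our contribution is the conjugate operator. It is the multi-affine extension of a monotone function on $\{\pm1\}^N$, evaluated at $N$ Hilbert transforms.

\subsection{Bounded perturbations}
\subsection*{Hypotheses (A)}
\begin{enumerate}[1)]
\item $H(\omega)=H_1+\sum_\alpha\omega_\alpha U_\alpha$ on a separable Hilbert space, where $H_1$ is self-adjoint, $U_\alpha\ge0$, and $W:=\sum_\alpha U_\alpha\le w$ for some $w>0$. The law $\prob$ is arbitrary.
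\item There are operators $0\le V_\alpha\le U_\alpha$ with $\rank V_\alpha\le r_\alpha\le\infty$, and an operator $0\le V\le\sum_\alpha V_\alpha$ with $\rank V\le K$, for an integer $K\ge1$.
\item There is $\gamma>0$ such that $\chi_I(H(\omega))V\chi_I(H(\omega))\ge\gamma\chi_I(H(\omega))$ almost surely.
\end{enumerate}

Condition 3 is an uncertainty principle as in \cite{BLS,St10,Sab}, imposed here on a finite rank minorant of $W$.

\begin{thm}\label{thm:bdd}
Under Hypotheses \emph{(A)},
\[
\E\{\tr\chi_I(H(\omega))\}\le C\,\frac w\gamma\,\cM_{K,r}\Big(\frac{|I|}w\Big).
\]
\end{thm}

In finite dimension one can take $V_\alpha=U_\alpha$ and $V=W$. As an example, let $v_1,\dots,v_N\in\CC^K$ satisfy $\sum_\alpha v_\alpha v_\alpha^*\ge1$, and let the $\omega_\alpha$ be independent with densities at most $1$. For every Hermitian $H_1$, the mean eigenvalue density of $H_1+\sum_\alpha\omega_\alpha v_\alpha v_\alpha^*$ is then at most $C\sqrt{KN\log(2K)}$. Rank one averaging gives $N$.

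The finite dimensional bound \cite[Theorem 2.2]{Sab} concerns an orthonormal basis in which each vector is annihilated by all but at most $C_{\rm fin}$ of the $U_\alpha$, and only $|J_{\rm eff}|$ vectors are not annihilated by $W$. Its prefactor is $6\gamma^{-2}C_U^2C_{\rm fin}^2|J_{\rm eff}|$, where $\|U_\alpha\|\le C_U$. In that setting we may take $K=|J_{\rm eff}|$ and $\sum_\alpha r_\alpha\le C_{\rm fin}K$. For independent variables with bounded densities, our prefactor is therefore
\[
C\gamma^{-1}\min\Big\{C_{\rm fin},\sqrt{C_{\rm fin}\log(2K)}\Big\}\,|J_{\rm eff}|.
\]

If moreover the matrices $U_\alpha$ commute, the logarithm is not needed. Choose a common eigenbasis $(e_j)$ and apply Theorem~\ref{thm:av}(1) with $c$ the indicator of $\cI_j=\{\alpha:U_\alpha e_j\neq0\}$. This gives $\langle e_j,W\Gamma e_j\rangle\le(2\pi\sum_{\alpha\in\cI_j}M_\alpha^2)^{1/2}|I|$. Only $K=\rank W$ of the sets $\cI_j$ are nonempty, so the Cauchy--Schwarz inequality yields
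\[
\E\{\tr\chi_I(H(\omega))\}\le\gamma^{-1}\tr(W\Gamma)\le\gamma^{-1}\Big(2\pi K\sum_\alpha r_\alpha M_\alpha^2\Big)^{1/2}|I|.
\]

\subsection{Form perturbations}
\subsection*{Hypotheses (B)}
\begin{enumerate}[1)]
\item The $\omega_\alpha$ take values in $[q_-,q_+]$, where $q_-<q_+$, and $\prob$ is otherwise arbitrary. Each $H(\omega)$ is self-adjoint and bounded below on a separable Hilbert space.
\item The $H(\omega)$ have a common operator domain, or a common form domain, $\cD$. On $\cD$ their quadratic forms are $\fh_0+\sum_\alpha\omega_\alpha\fb_\alpha$, where $\fb_\alpha\ge0$ is a form of rank at most $r_\alpha\le\infty$. For $t\in\R$ we write $\fh_t=\fh_0+t\sum_\alpha\fb_\alpha$.
\item $I=(E_1,E_2)$. There are $\delta>0$ and an integer $K\ge1$ such that every subspace of $\cD$ on which $\fh_{q_--\delta}-E_2$ is negative definite has dimension at most $K$.
\item One of the following holds.
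\begin{enumerate}[a.]
\item $\sum_\alpha\fb_\alpha\ge\gamma>0$. We then set $\eta=|I|/\gamma$.
\item $\fh_q\ge E_q>E_2$ for some $q\ge q_+$. We then set $\eta=(q-q_-)|I|/(E_q-E_1)$.
\end{enumerate}
\end{enumerate}

\begin{thm}\label{thm:forms}
Under Hypotheses \emph{(B)}, $\tr\chi_I(H(\omega))$ is measurable and
\[
\E\{\tr\chi_I(H(\omega))\}\le C\Big(1+\frac{q_+-q_-}\delta\Big)\cM_{K,r}(\eta).
\]
In particular, for a product measure and $\delta=q_+-q_-$,
\[
\E\{\tr\chi_I(H(\omega))\}\le CK\cdot|\cI_F|^{1/2}\cdot s_F(\prob,\eta).
\]
\end{thm}

Case (a) is the affine case of \cite[Theorem 2.3]{Sab}. Case (b) needs no covering and corresponds to \cite[Theorem 2.4]{Sab}. That theorem treats the forms $a-\sum_\alpha(q-\omega_\alpha)^\zeta b_\alpha$, with $a,b_\alpha\ge0$, at negative energies. In the variables $-(q-\omega_\alpha)^\zeta$ these forms satisfy (b) at coupling $0$, with lower bound $0$. For $\zeta=1$ we get $\eta=(q-q_-)|I|/|E_1|$, slightly less than in \cite{Sab}. For other $\zeta$ the change of variables is bi-Lipschitz.

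The constant $K$ of \cite{Sab} corresponds to $\delta=0$. Example 5 of the appendix shows that a positive margin is necessary for any improvement on the order $KN$.

\section{Applications}\label{sec:app}

\subsection{Discrete multi-particle models}
Let $\mathcal X$ be a finite set of configurations. On $\ell^2(\mathcal X)$, with standard basis $(e_x)$, consider $H(\omega)=H_0+\sum_\alpha\omega_\alpha U_\alpha$. Here $H_0$ is any self-adjoint operator and the $U_\alpha$ are nonnegative functions on $\mathcal X$.

We speak of an \emph{$n$-particle model} if the $U_\alpha$ take integer values and $\sum_\alpha U_\alpha=n$, so that $U_\alpha(x)$ counts the particles at the site $\alpha$. This includes distinguishable particles, bosons and fermions, with any hopping and interaction. It also includes XXZ spin systems in a random field at fixed magnetization, written in particle form.

\begin{thm}\label{thm:lattice}
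Let the $\omega_\alpha$ be independent with densities at most $M$. If some $U_\alpha(x)\ne0$, then
\[
\E\{\langle e_x,\chi_I(H(\omega))e_x\rangle\}\le\sqrt{2\pi}\,\Big(\sum_\alpha U_\alpha(x)^2\Big)^{-1/2}M|I|.
\]
For an $n$-particle model it follows that
\[
\E\{\tr\chi_I(H(\omega))\}\le\sqrt{2\pi/n}\cdot|\mathcal X|\cdot M|I|.
\]
For arbitrary independent laws, the last bound becomes $(2\pi)^{3/2}\sqrt n\,|\mathcal X|\,s_F(\prob,|I|/n)$.
\end{thm}

\textbf{Discussion.} Bounds linear in $|\mathcal X|$ are known; the point here is the dependence on $n$. In place of $\sqrt{2\pi/n}$, the constant is $6n^2$ in \cite[Theorem 3.1]{Sab} and $n$ in \cite[Theorem 2.3]{KN}. Averaging over one occupied site, as in \cite[Appendix D]{AW}, gives no decay in $n$. The order $n^{-1/2}$ is optimal: for fermions with $H_0=0$, every eigenvalue is a sum of $n$ independent variables.

\begin{proof}
Apply Theorem~\ref{thm:av}(1) with $c_\alpha=U_\alpha(x)$, so that $Te_x=(\sum_\alpha c_\alpha^2)e_x$. In an $n$-particle model, $\sum_\alpha c_\alpha^2\ge\sum_\alpha c_\alpha=n$. For the last claim use part (3) with $w=n$.
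\end{proof}

\subsection{Continuum multi-particle models}
Let $G\subset\R^d$ be locally finite. For $\alpha\in G$, let $u_\alpha\ge0$ be supported in a cube of fixed size centred at $\alpha$, and assume that $\sum_{\alpha\in G}u_\alpha$ is bounded. On $L^2(\R^{nd})$ put
\[
H(\omega)=H_0+\sum_{\alpha\in G}\omega_\alpha U_\alpha,\qquad H_0=-\Delta+V_0,\qquad U_\alpha(y_1,\dots,y_n)=\sum_{i=1}^nu_\alpha(y_i),
\]
with $V_0$ real and bounded, $\omega_\alpha\in[q_-,q_+]$ and $\prob$ arbitrary. Let $H_\Lambda(\omega)$ be the Dirichlet restriction to a cube $\Lambda\subset\R^{nd}$ of side $L\ge1$, and let $\cI_F$ consist of the $\alpha$ for which $U_\alpha$ does not vanish on $\Lambda$. Fix $q>q_-$ and set $E_q=\inf\sigma(H_0+q\sum_{\alpha\in G}U_\alpha)$.

\begin{thm}
For each $E_2<E_q$ there is $C_W$, independent of $\Lambda$ and $\prob$, such that for $I=(E_1,E_2)$,
\[
\E\{\tr\chi_I(H_\Lambda(\omega))\}\le C_W\cdot L^{(n-1)d}\cdot|\cI_F|\cdot s_F(\prob,|I|).
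\]
\end{thm}

\textbf{Discussion.} This removes a factor $L^d$ from \cite[Theorem 3.3(2)]{Sab}, under the additional assumption that $\sum_\alpha u_\alpha$ is bounded. Bounds linear in the volume were known for one particle \cite{CHK,BLS}, and for several particles with impurities spread throughout space \cite{HK}. Here $G$ may be arbitrarily sparse. Only the second term of \eqref{eq:M} is used, with a decomposition into cubes in the spirit of \cite{CH}.

\begin{proof}
Choose $w\ge1$ with $\sum_{\alpha\in G}U_\alpha\le w$, and let $W=\sum_\alpha U_\alpha$ on $L^2(\Lambda)$. A unit vector $\psi\in\Ran\chi_I(H_\Lambda(\omega))$ satisfies $E_2\ge E_q-(q-q_-)\langle\psi,W\psi\rangle$. Hence
\[
\langle\psi,W\psi\rangle\ge2\gamma:=\frac{E_q-E_2}{q-q_-},\qquad\text{and also}\qquad\|\nabla\psi\|^2\le E_*:=|E_2|+\|V_0\|_\infty+|q_-|w.
\]
Fix $0<\ell_0\le1$ with $w\ell_0^2E_*\le\gamma$, and divide $\Lambda$ into equal cubes with side in $[\ell_0/2,\ell_0]$. Let $\Pi$ project onto the functions constant on each cube. Let $Q_\alpha$ project onto $\Ran(U_\alpha^{1/2}\Pi)$, and put $V_\alpha=U_\alpha^{1/2}Q_\alpha U_\alpha^{1/2}$ and $V=\sum_\alpha V_\alpha$. By the Poincar\'e inequality,
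\[
\langle\psi,(W-V)\psi\rangle=\sum_\alpha\|(1-Q_\alpha)U_\alpha^{1/2}(\psi-\Pi\psi)\|^2\le w\|\psi-\Pi\psi\|^2\le\gamma.
\]
So Hypotheses (A) hold. The rank of $V_\alpha$ is at most the number of cubes meeting the support of $U_\alpha$, which is $O(L^{(n-1)d})$. Now apply Theorem~\ref{thm:bdd}.
\end{proof}

\subsection{Quantum graphs with random vertex coupling}
Consider a finite metric graph. Let $\cD$ be the space of continuous, edgewise $W^{1,2}$ functions vanishing at a given set of vertices. For a bounded real potential $V_0$ and a set $\cI_F$ of vertices, let $H(\omega)$ be defined by the form
\[
\|f'\|^2+\langle f,V_0f\rangle+\sum_{v\in\cI_F}\omega_v|f(v)|^2,\qquad\omega_v\in[q_-,q_+].
\]

\begin{thm}
Suppose that $\fh_q\ge E_q>E_2$ for some $q\ge q_+$. Then, for every $\prob$ and $I=(E_1,E_2)$,
\[
\E\{\tr\chi_I(H(\omega))\}\le C\,|\cI_F|\cdot s_F\Big(\prob,\frac{q-q_-}{E_q-E_1}|I|\Big).
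\]
\end{thm}

In \cite[Theorem 3.6]{Sab} there is a further factor equal to the number of edges, and the constant depends on the edge lengths.

\begin{proof}
The forms $|f(v)|^2$ have rank at most one. Their common null space has codimension at most $|\cI_F|$, and $\fh_t-E_2$ is positive on it for every $t$. Thus (B.3) holds with $K=|\cI_F|$ and any $\delta$. Use the second term of \eqref{eq:M} in Theorem~\ref{thm:forms}.
\end{proof}

\section{Proofs of the general theorems}\label{sec:proofs}

\subsection{The conjugate operator}
For a function $F$ on $\{\pm1\}^{\cI_F}$ we write $\hat\sigma=(\sigma_\beta)_{\beta\ne\alpha}$ and
\[
\partial_\alpha F(\hat\sigma)=\tfrac12\big(F|_{\sigma_\alpha=1}-F|_{\sigma_\alpha=-1}\big).
\]

\begin{prp}\label{prp:key}
In the setting of Theorem~\ref{thm:av}\textup{(2)}, let $F$ be a function on $\{\pm1\}^{\cI_F}$ with values in the Hermitian $k\times k$ matrices. Suppose that for each $\alpha$ there are numbers $\theta_\alpha(\hat\sigma)>0$ with
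\[
\partial_\alpha F(\hat\sigma)\ge\theta_\alpha(\hat\sigma)M_\alpha C_\alpha\qquad\text{and}\qquad\E_\sigma\{\theta_\alpha^{-1}\}\le\Theta.
\]
Then $\|T^{1/2}(\Gamma\otimes1)T^{1/2}\|\le\Theta\|F\|_\infty|I|$, where $\|F\|_\infty=\max_\sigma\|F(\sigma)\|$.
\end{prp}

\begin{proof}
Let $\mu_\alpha=\rho_\alpha(x)\dd x$ be the law of $\omega_\alpha$. We may assume that it has compact support. Indeed, conditioning on $\max_\alpha|\omega_\alpha|\le m$ changes $\Gamma$ and the bounds $M_\alpha$ by amounts that vanish as $m\to\infty$.

\emph{One variable.} On $L^2(\mu_\alpha)$, let $x_\alpha$ be multiplication by $x$, and let $P_\alpha$ project onto the constant function $\one$. Define
\[
(X_\alpha f)(x)=\frac1{i\pi M_\alpha}\,\mathrm{p.v.}\!\int\frac{f(y)\rho_\alpha(y)}{x-y}\,\dd y.
\]
The kernel $\mathrm{p.v.}\,(i\pi(x-y))^{-1}$ defines a self-adjoint unitary $\mathsf S$ on $L^2(\R)$. The isometry $f\mapsto\sqrt{\rho_\alpha}f$ carries $X_\alpha$ to $M_\alpha^{-1}\sqrt{\rho_\alpha}\,\mathsf S\sqrt{\rho_\alpha}$. So $X_\alpha$ is self-adjoint and $\|X_\alpha\|\le1$. The kernel gives the classical rank one identity $i[x_\alpha,X_\alpha]=(\pi M_\alpha)^{-1}P_\alpha$. Also $\langle\one,X_\alpha\one\rangle=0$, since this number is both real and purely imaginary. Hence the operators $Q_\alpha^\pm=\frac12(1\pm X_\alpha)$ satisfy
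\begin{equation}\label{eq:Q}
Q_\alpha^\pm\ge0,\qquad Q_\alpha^++Q_\alpha^-=1,\qquad\langle\one,Q^\pm_\alpha\one\rangle=\tfrac12,\qquad i[x_\alpha,Q_\alpha^\pm]=\pm\frac{P_\alpha}{2\pi M_\alpha}.
\end{equation}

\emph{Many variables.} On $\mathcal L=\bigotimes_\alpha L^2(\mu_\alpha)$ put $P=\bigotimes_\alpha P_\alpha$ and $Q_\sigma=\bigotimes_\alpha Q_\alpha^{\sigma_\alpha}$. On $\CC^k\otimes\mathcal L$ define
\[
X=\sum_\sigma F(\sigma)\otimes Q_\sigma.
\]
The $Q_\sigma$ are positive and sum to $1$, so $X$ is self-adjoint with $\|X\|\le\|F\|_\infty$. Fix $\alpha$ and let $Q_{\hat\sigma}=\bigotimes_{\beta\ne\alpha}Q_\beta^{\sigma_\beta}$. By \eqref{eq:Q},
\[
i[x_\alpha,X]=\frac1{\pi M_\alpha}\sum_{\hat\sigma}\partial_\alpha F(\hat\sigma)\otimes P_\alpha\otimes Q_{\hat\sigma}\ \ge\ \frac1\pi\,C_\alpha\otimes P_\alpha\otimes\sum_{\hat\sigma}\theta_\alpha(\hat\sigma)Q_{\hat\sigma}.
\]
For $f\in\bigotimes_{\beta\ne\alpha}L^2(\mu_\beta)$, the Cauchy--Schwarz inequality gives
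\[
|\langle\one,f\rangle|^2=\Big|\sum_{\hat\sigma}\langle\one,Q_{\hat\sigma}f\rangle\Big|^2\le\Big(\sum_{\hat\sigma}\frac{\langle\one,Q_{\hat\sigma}\one\rangle}{\theta_\alpha(\hat\sigma)}\Big)\Big(\sum_{\hat\sigma}\theta_\alpha(\hat\sigma)\langle f,Q_{\hat\sigma}f\rangle\Big).
\]
The first factor is at most $\Theta$, because $\langle\one,Q_{\hat\sigma}\one\rangle=2^{1-N}$. Therefore
\begin{equation}\label{eq:comm}
i[x_\alpha,X]\ge(\pi\Theta)^{-1}C_\alpha\otimes P\qquad\text{for every }\alpha.
\end{equation}

\emph{Kato's argument.} On $\cH\otimes\CC^k\otimes\mathcal L$ consider
\[
\mathbf H=H_1\otimes1\otimes1+\sum_\alpha U_\alpha\otimes1\otimes x_\alpha,
\]
which is the direct integral of the $H(\omega)\otimes1$. The operator $\mathbf X=1\otimes X$ commutes with the first summand, and the others are bounded. Thus $\mathbf X$ preserves the domain of $\mathbf H$ and the commutator is bounded. Since $U_\alpha\ge0$, \eqref{eq:comm} gives $i[\mathbf H,\mathbf X]\ge(\pi\Theta)^{-1}T\otimes P$. For $\Psi_t=e^{-it\mathbf H}\Psi$, integrating the derivative of $\langle\Psi_t,\mathbf X\Psi_t\rangle$ yields
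\begin{equation}\label{eq:kato}
\int_\R\|(T^{1/2}\otimes P)\Psi_t\|^2\,\dd t\le2\pi\Theta\|F\|_\infty\|\Psi\|^2.
\end{equation}

Let $\varphi\in\cH\otimes\CC^k$ be a unit vector, let $\Phi=T^{1/2}\varphi\otimes\one$, and let $\nu$ be the spectral measure of $\mathbf H$ at $\Phi$. Then $\nu(I)=\langle\varphi,T^{1/2}(\Gamma\otimes1)T^{1/2}\varphi\rangle$. Take $\Psi=\chi_I(\mathbf H)\Phi$, so that $\|\Psi\|^2=\nu(I)$. The Fourier transform of $\chi_I\nu$ is $\langle\Phi,\Psi_t\rangle$, whose modulus is at most $\|(T^{1/2}\otimes P)\Psi_t\|$. By \eqref{eq:kato} and Plancherel's theorem, $\chi_I\nu$ has a density $g$ with $\int g^2\le\Theta\|F\|_\infty\nu(I)$. As $\nu(I)^2\le|I|\int g^2$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:av}}
A linear $F$ in Proposition~\ref{prp:key} would only give $\sum_\alpha c_\alpha M_\alpha$. The gain comes from flattening $F$ outside the typical range of the random sum while keeping it monotone.

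\begin{proof}[Proof of \textup{(1)}]
Put $a_\alpha=c_\alpha M_\alpha$. By homogeneity we may assume $\sum_\alpha a_\alpha^2=1$. Let
\[
Z=\sum_\alpha a_\alpha\sigma_\alpha,\qquad F=\int_0^Ze^{-t^2/4}\,\dd t,
\]
so that $\|F\|_\infty\le\sqrt\pi$. With $Z'=Z-a_\alpha\sigma_\alpha$ we have $\partial_\alpha F=\theta_\alpha a_\alpha$, where $\theta_\alpha=\frac12\int_{-1}^1e^{-(Z'+a_\alpha t)^2/4}\dd t$. Jensen's inequality and the convexity of $e^{t^2/4}$ give
\[
\theta_\alpha^{-1}\le\frac12\int_{-1}^1e^{(Z'+a_\alpha t)^2/4}\,\dd t\le\frac12\sum_\pm e^{(Z'\pm a_\alpha)^2/4}.
\]
Let $g$ be a standard Gaussian variable. Since $\cosh t\le e^{t^2/2}$,
\[
\E_\sigma\{\theta_\alpha^{-1}\}\le\E_\sigma\{e^{Z^2/4}\}=\E_g\E_\sigma\{e^{gZ/\sqrt2}\}\le\E_g\{e^{g^2/4}\}=\sqrt2.
\]
Apply Proposition~\ref{prp:key} with $k=1$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $Z(\sigma)=\sum_\alpha\sigma_\alpha M_\alpha C_\alpha$ and $a^2=\E_\sigma\|Z\|^2$. We may assume $a>0$. A bounded nonconstant function on $\R$ is never operator monotone, so we flatten with scalar factors. For a Hermitian matrix $Z$ with positive and negative parts $Z_\pm$, put
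\[
u=a+\|Z_+\|,\qquad v=a+\|Z_-\|,\qquad f(Z)=\frac Z{(u+v)^2}-\frac2u+\frac2v.
\]
Since $u+v\ge2a+\|Z\|$, we have $\|f(Z)\|\le\frac1{8a}+\frac2a=\frac{17}{8a}$. Let $F(\sigma)=f(Z(\sigma))$.

Fix $\alpha$ and $\hat\sigma$. Let $Z_0,Z_1$ be the values of $Z$ at $\sigma_\alpha=-1,1$, and let $Z_t=Z_0+2tM_\alpha C_\alpha$ for $0\le t\le1$. Along this path $u$ and $v$ are Lipschitz, with $u'\ge0\ge v'$. For almost every $t$,
\[
\frac{\dd}{\dd t}f(Z_t)=\frac{2M_\alpha C_\alpha}{(u+v)^2}-\frac{2(u'+v')Z_t}{(u+v)^3}+\frac{2u'}{u^2}+\frac{2|v'|}{v^2}\ \ge\ \frac{2M_\alpha C_\alpha}{(u+v)^2},
\]
because the second term has norm at most $2(u'+|v'|)/(u+v)^2$. By monotonicity, $u+v\le2a+\|Z_0\|+\|Z_1\|$ on the path. Hence $\partial_\alpha F\ge\theta_\alpha M_\alpha C_\alpha$ with
\[
\theta_\alpha^{-1}=(2a+\|Z_0\|+\|Z_1\|)^2.
\]
Now $\E_\sigma(\|Z_0\|+\|Z_1\|)^2\le4a^2$, so $\E_\sigma\{\theta_\alpha^{-1}\}\le16a^2$. Proposition~\ref{prp:key} gives the bound $34a|I|$.
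\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Let $E$ be the midpoint of $I$, $\ell=|I|$ and $\varepsilon=\ell/w$. Let the $\xi_\alpha$ be uniform on $(-\varepsilon/2,\varepsilon/2)$, independent of each other and of $\omega$. The variables $\omega_\alpha+\xi_\alpha$ are independent, with densities at most $s_\alpha(\varepsilon)/\varepsilon$.

Put $H'=H(\omega+\xi)$, $\chi=\chi_I(H(\omega))$ and $D=((H'-E)^2+\ell^2)^{1/2}$. Positivity of the $U_\alpha$ gives $\|H'-H(\omega)\|\le\ell/2$. Thus $\|(H'-E)\chi\|\le\ell$ and $\|D\chi\|^2\le2\ell^2$. It follows that
\[
\chi=D^{-1}(D\chi)(D\chi)^*D^{-1}\le\phi(H'),\qquad\text{where }\phi(\lambda)=\frac{2\ell^2}{(\lambda-E)^2+\ell^2}.
\]
Apply (1) or (2) to $H'$ and the intervals $\{\phi>t\}$, and integrate over $t>0$. As $\int\phi=2\pi\ell$, the product $M_\alpha|I|$ becomes $2\pi\ell\,s_\alpha(\varepsilon)/\varepsilon=2\pi w\,s_\alpha(\varepsilon)$.
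\end{proof}

\subsection{Proof of Theorem~\ref{thm:bdd}}
We use the matrix Khintchine inequality \cite{LP}, for which see also \cite{Tro}: for Hermitian $k\times k$ matrices $A_\alpha$,
\begin{equation}\label{eq:khin}
\E_\sigma\Big\|\sum_\alpha\sigma_\alpha A_\alpha\Big\|^2\le C\log(2k)\Big\|\sum_\alpha A_\alpha^2\Big\|.
\end{equation}
For a bounded $A\ge0$, let $\|A\|_{(K)}$ be the supremum of $\tr(QAQ)$ over orthogonal projections $Q$ of rank at most $K$. This Ky Fan norm is monotone and subadditive, and $\|Y^*Y\|_{(K)}=\|YY^*\|_{(K)}$ for bounded $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
The resolvent of $H(\omega)$ is a continuous function of finitely many variables, so $\chi_I(H(\omega))$ is weakly measurable. Let $\Gamma$ be its expectation. For $\cJ\in\mathcal P$, let $\Gamma_\cJ$ be its conditional expectation given $(\omega_\beta)_{\beta\notin\cJ}$, and put $V_\cJ=\sum_{\alpha\in\cJ}V_\alpha$. By (A.2), (A.3) and Jensen's inequality,
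\begin{align}
\gamma\,\E\{\tr\chi_I(H(\omega))\}&\le\tr(\Gamma^{1/2}V\Gamma^{1/2})\le\sum_{\cJ\in\mathcal P}\|\Gamma^{1/2}V_\cJ\Gamma^{1/2}\|_{(K)}\notag\\
&=\sum_{\cJ\in\mathcal P}\|V_\cJ^{1/2}\Gamma V_\cJ^{1/2}\|_{(K)}\le\sum_{\cJ\in\mathcal P}\E\{\tau_\cJ\},\label{eq:blocks}
\end{align}
where $\tau_\cJ=\|\Gamma_\cJ^{1/2}V_\cJ\Gamma_\cJ^{1/2}\|_{(K)}$. Fix $\cJ$ and the variables outside it, which we absorb into $H_1$. Theorem~\ref{thm:av}(3) then applies to $\Gamma_\cJ$. Write $m_\alpha=w\,s_\alpha(|I|/w)>0$. In the rest of the proof, sums over $\alpha$ run over $\cJ$.

Part (1), with $c_\alpha=1$, gives $\tau_\cJ\le CK(\sum_\alpha m_\alpha^2)^{1/2}$. This proves the bound with the first term of \eqref{eq:M}. If $\cJ=\{\alpha\}$, it also gives $\tau_\cJ\le Cr_\alpha m_\alpha$. Using \eqref{eq:blocks} for the partition into singletons, we obtain the second term.

For the third term we must show that
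\begin{equation}\label{eq:third}
\tau_\cJ\le C\sqrt{K\log(2K)\,R'},\qquad\text{where }R'=\sum_\alpha r_\alpha m_\alpha^2.
\end{equation}
We may assume $0<R'<\infty$. Let $Q$ be a projection of rank at most $K$, and put $D_\alpha=Q\Gamma_\cJ^{1/2}V_\alpha\Gamma_\cJ^{1/2}Q$ and $D=\sum_\alpha D_\alpha$. We have to bound $\tr D$. Regard these operators as matrices on $\Ran D$, where $D$ is invertible.

If $C_\alpha\ge0$ are matrices on $\Ran D$, then $\sum_\alpha D_\alpha\otimes C_\alpha^{\mathsf T}$ is dominated by a compression of $\sum_\alpha\Gamma_\cJ^{1/2}U_\alpha\Gamma_\cJ^{1/2}\otimes C_\alpha^{\mathsf T}$. So Theorem~\ref{thm:av}(2),(3) and \eqref{eq:khin} bound its norm. Identifying the tensor product with the space of matrices, we get
\begin{equation}\label{eq:HS}
\sum_\alpha\tr(Y^*D_\alpha YC_\alpha)\le C\sqrt{\log(2K)}\,\Big\|\sum_\alpha m_\alpha^2C_\alpha^2\Big\|^{1/2}\tr(Y^*Y)\qquad\text{for all }Y.
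\end{equation}

Let $B_\alpha=D^{-1/2}D_\alpha D^{-1/2}$, so that $\sum_\alpha B_\alpha=1$ and $\rank B_\alpha\le r_\alpha$. Put $\kappa=K/R'$ and define $C_\alpha=\min(m_\alpha^{-2}B_\alpha,\kappa)$ by the functional calculus. With $C_\alpha^{-1}$ the inverse on $\Ran B_\alpha$, we have
\[
\sum_\alpha m_\alpha^2C_\alpha^2\le\kappa\sum_\alpha B_\alpha=\kappa,\qquad
\sum_\alpha\tr(B_\alpha C_\alpha^{-1})\le\sum_\alpha\Big(r_\alpha m_\alpha^2+\frac{\tr B_\alpha}\kappa\Big)\le2R'.
\]
Now $\tr D=\sum_\alpha\tr\big(B_\alpha^{1/2}DC_\alpha^{1/2}\cdot C_\alpha^{-1/2}B_\alpha^{1/2}\big)$. By the Cauchy--Schwarz inequality and \eqref{eq:HS} with $Y=D^{1/2}$,
\[
(\tr D)^2\le2R'\sum_\alpha\tr(DB_\alpha DC_\alpha)\le CR'\sqrt{\kappa\log(2K)}\,\tr D.
\]
This proves \eqref{eq:third}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forms}}
We write $n(A)$ for the dimension of the negative spectral subspace of $A$.

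\begin{proof}
\emph{Reduction to finite dimension.} By the closed graph theorem, the graph norms, or the form norms, of the $H(\omega)$ on $\cD$ are all equivalent. The space $\cD$ is separable for them. So there are increasing finite dimensional spaces $\cD_m\subset\cD$ whose union is a form core for every $H(\omega)$. Let $H_m(\omega)$ be the operator of the form restricted to $\cD_m$. By min-max, $n(H_m(\omega)-E)$ increases to $n(H(\omega)-E)$, and this is at most $K$ for $E\le E_2$ by (B.3). Hence
\[
\tr\chi_{[E,E_2)}(H(\omega))=\lim_{m\to\infty}\tr\chi_{[E,E_2)}(H_m(\omega))\qquad\text{for }E<E_2.
\]
Letting $E\downarrow E_1$ proves measurability. The $H_m(\omega)$ satisfy Hypotheses (B) with the same constants. By Fatou's lemma, it suffices to bound $\E\{\tr\chi_{[E_1,E_2)}(H(\omega))\}$ in finite dimension. There we denote by $U_\alpha$ the matrix of $\fb_\alpha$, and put $W=\sum_\alpha U_\alpha$.

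\emph{From energy to coupling.} In case (a), $H(\omega)+\eta W-E_2\ge H(\omega)-E_1$. In case (b), let $t=|I|/(E_q-E_1)\in(0,1)$, so that $\eta=t(q-q_-)$ and $E_2=(1-t)E_1+tE_q$. Then
\[
H(\omega)+\eta W\ge H(\omega)+t\sum_\alpha(q-\omega_\alpha)U_\alpha\ge(1-t)H(\omega)+tE_q,
\]
that is, $H(\omega)+\eta W-E_2\ge(1-t)(H(\omega)-E_1)$. In both cases,
\begin{equation}\label{eq:shift}
\tr\chi_{[E_1,E_2)}(H(\omega))\le n(H(\omega)-E_2)-n(H(\omega)-E_2+\eta W).
\end{equation}

\emph{Normalization.} Every $U_\alpha$ annihilates $\ker W$. In case (a) this kernel is trivial. In case (b) the compression of $H(\omega)-E_2$ to it is non-random and at least $E_q-E_2>0$. Take the Schur complement of this block and conjugate by $W^{-1/2}$ on $\Ran W$. By Sylvester's law of inertia, there is a non-random self-adjoint $A$ on $\Ran W$ such that, for all $\omega\in\R^{\cI_F}$,
\[
n(H(\omega)-E_2)=n(\tilde H(\omega)),\qquad\tilde H(\omega)=A+\sum_\alpha\omega_\alpha B_\alpha,\qquad B_\alpha=W^{-1/2}U_\alpha W^{-1/2}.
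\]
Since $\sum_\alpha B_\alpha=1$, the right side of \eqref{eq:shift} equals $\tr\chi_{[-\eta,0)}(\tilde H(\omega))$. By (B.3), the projection $\Pi=\chi_{(-\infty,0)}(A+q_--\delta)$ has rank at most $K$.

Suppose first that $\eta>q_+-q_-$. Then $s_\alpha(\eta)=1$, so $\cM_{K,r}(\eta)\ge\frac12\min\{K,\sum_\alpha r_\alpha\}$. The trace is at most $n(\tilde H(\omega))\le K$ and at most $\rank W\le\sum_\alpha r_\alpha$, and we are done.

\emph{The uncertainty principle.} Now let $\eta\le q_+-q_-$. Put $a=\frac12(q_+-q_-+\eta)$ and
\[
A'=A+q_-+a=\tilde H(\omega)+\frac\eta2+\sum_\alpha\Big(\frac{q_-+q_+}2-\omega_\alpha\Big)B_\alpha.
\]
The last sum has norm at most $\frac12(q_+-q_-)$. Hence $\|A'\psi\|\le a$ for every unit vector $\psi\in\Ran\chi_{[-\eta,0)}(\tilde H(\omega))$. On the other hand, $A'$ commutes with $\Pi$, and $A'\ge a+\delta$ on $\Ran(1-\Pi)$. Therefore
\[
\langle\psi,\Pi\psi\rangle\ge1-\Big(\frac a{a+\delta}\Big)^2\ge\frac\delta{a+\delta}\ge\Big(1+\frac{q_+-q_-}\delta\Big)^{-1}.
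\]
The claim follows from Theorem~\ref{thm:bdd}, applied to $\tilde H(\omega)$ on $[-\eta,0)$ with $V_\alpha=B_\alpha$, $V=\Pi$ and $w=1$.
\end{proof}

\section{Appendix}

All the examples below satisfy $H(\omega+t\one)=H(\omega)+t$, where $\one=(1,\dots,1)$, so the covering constant is $\gamma=1$. They also satisfy $s_F(\prob,\varepsilon)\le\varepsilon$. By subdividing $I$, each lower bound carries over to arbitrarily short intervals. Unless stated otherwise, the $\omega_\alpha$ are independent and uniform on $[0,1]$. We write $\bar\omega=N^{-1}\sum_\alpha\omega_\alpha$.

\subsection{Optimality of the bounds}\leavevmode

\textbf{Example 1.} Let $H(\omega)=\bar\omega\cdot\mathrm{Id}$ on $\CC^K$ and $I=(\frac12-N^{-1/2},\frac12+N^{-1/2})$. By Chebyshev's inequality,
\[
\E\{\tr\chi_I(H(\omega))\}\ge\tfrac{11}{12}K=\tfrac{11}{24}K\sqrt N\,|I|.
\]
More generally, take the direct sum of $p$ such models, each of dimension $r$ and with its own $m$ variables. Then $K=pr$, $N=pm$ and $R=Nr$. For the corresponding interval the expectation is at least $\frac{11}{24}K\sqrt m\,|I|=\frac{11}{24}\sqrt{KR}\,|I|$. For $m=1$ this is of order $R|I|$. So each term in \eqref{eq:main} is attained, except possibly for the logarithm.

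\subsection{Necessity of the hypotheses}
In each of the next examples, $\E\{\tr\chi_I(H(\omega))\}\ge cKN|I|$ for large $N$, with an absolute $c>0$. Where $K=1$, other values of $K$ are reached by tensoring with an identity matrix.

\textbf{Example 2 (correlated variables).} Let $\omega$ be uniform on the simplex $\{\omega_\alpha\ge0,\ \sum_\alpha\omega_\alpha\le N\}$. Given the other variables, $\omega_\alpha$ is uniform on an interval of length $\ell=N-\sum_{\beta\neq\alpha}\omega_\beta$. We have
\[
\E\{1/\ell\}=\frac{N^{N-1}/(N-1)!}{N^N/N!}=1,
\]
so $s_F(\prob,\varepsilon)\le\varepsilon$. Yet $H(\omega)=\bar\omega$ lies in $(1-\frac1N,1)$ with probability $1-(1-\frac1N)^N\ge\frac12$.

\textbf{Example 3 (non-affine dependence).} The monotone function $H(\omega)=\min_\alpha\omega_\alpha$ lies in $(0,\frac1N)$ with probability at least $\frac12$.

\textbf{Example 4 (indefinite perturbations).} Let $J_1,\dots,J_N$ be anticommuting self-adjoint unitaries on $\CC^K$, where $K=2^N$. Put $\theta=(1-\frac1N)^{1/2}$ and
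\[
H(\omega)=\bar\omega+\theta\sum_\alpha(\omega_\alpha-\bar\omega)J_\alpha.
\]
This is linear in $\omega$. Its eigenvalues are $\bar\omega\pm\theta|Q\omega|$, each with multiplicity $K/2$, where $Q$ projects $\R^N$ onto $\one^\perp$. Let the $\omega_\alpha$ be independent and uniform on $[0,1-\frac1N]\cup[L,L+\frac1N]$. With probability at least $1/e$, exactly one variable, say $\omega_\beta$, lies in the second interval. Since $|Qe_\beta|=\theta$, on this event
\[
\theta|Q\omega|=\langle Qe_\beta,Q\omega\rangle+o(1)=\omega_\beta-\bar\omega+o(1)
\]
uniformly as $L\to\infty$. For large $L$, the upper eigenvalue thus lies in $(L-\frac1N,L+\frac2N)$.

\textbf{Example 5 (no margin).} On $\CC^N$ let $H(\omega)=\mathrm{diag}(\omega_\alpha)-b\,\one\one^*$, where $b^{-1}=N\log(1+N/10)$. There is never more than one negative eigenvalue. So for $I=(-100/N,0)$, Hypotheses (B) hold with $K=1$, except that $\delta=0$.

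For $x>0$, the sign of $\lambda_{\min}(H(\omega))+x$ is that of $b^{-1}-Y(x)$, where $Y(x)=\sum_\alpha(\omega_\alpha+x)^{-1}$. This sum has mean $N\log(1+1/x)$ and variance at most $N/x$. For large $N$, the mean is at least $b^{-1}+2N$ at $x=1/N$, and at most $b^{-1}-2N$ at $x=100/N$. By Chebyshev's inequality, $\lambda_{\min}(H(\omega))\in I$ with probability at least $1-\frac14-\frac1{400}$.

\end{document}
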